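# The Mahmoodian–Mirzakhani conjecture and odd cycle decompositions of complete tripartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1995 Mahmoodian and Mirzakhani conjectured that three necessary conditions for decomposing $K_{r,s,t}$ into 5-cycles are sufficient. We prove the conjecture for all $r,s,t$, without using a computer. We also prove its analogue for every odd cycle length $k\ge7$ when each part has at least $16k^2$ vertices. Both proofs rest on switching edges between twin vertices.

## 1. Introduction

Throughout, $G=K_{r,s,t}$ has parts $R,S,T$ of sizes $1\le r\le s\le t$, and $E=rs+rt+st$ is its number of edges. Let $k$ be odd. If $G$ decomposes into $k$-cycles, then

$$r\equiv s\equiv t \pmod 2,\qquad k\mid E,\qquad E\le krs. \tag{$C_k$}$$

The first condition says that all degrees are even. The last holds because every odd cycle contains an edge between $R$ and $S$. For $k=5$ it reads $t\le 4rs/(r+s)$. Mahmoodian and Mirzakhani [13] conjectured that $(C_5)$ is sufficient.

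**Previous results.** The conjecture was known in the following cases.

- Two parts have equal size (Mahmoodian and Mirzakhani [13]; Cavenagh and Billington [8]).
- All parts have even size (Cavenagh [7]).
- The parts are large and of similar size, with $t$ up to about $5r/3$ (Billington and Cavenagh [3]; Alipour, Mahmoodian and Mollaahmadi [2]).
- All sizes are multiples of 5, $t+90\le 4rs/(r+s)$ and $t\ne s+10$ (Abdolmaleki, Ilchi, Mahmoodian and Shabani [1]).
- $t=4rs/(r+s)$ (Pournader [14], August 2026).

Pournader also settled 117 triples by computer, which completes the range $E<4400$. His paper lists further partial results and leaves the general case of odd, distinct sizes open.

For other lengths, Cavenagh [6] proved that for $k\ge3$ the graph $K_{r,r,r}$ decomposes into $k$-cycles if and only if $k\mid 3r^2$ and $k\le 3r$. I know of no general result for unequal parts and odd $k\ge7$.

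**New results.**

**Theorem 1.** *$K_{r,s,t}$ decomposes into 5-cycles if and only if $(C_5)$ holds.*

**Theorem 2.** *Let $k\ge7$ be odd and $r\ge16k^2$. Then $K_{r,s,t}$ decomposes into $k$-cycles if and only if $(C_k)$ holds.*

Since $(C_k)$ forces $t<(k-1)r$, Theorem 2 leaves only finitely many triples undecided for each $k$. The bound $16k^2$ is not optimised, but some bound is needed, as $K_{3,3,3}$ with $k=27$ shows. For even $k$ and $r\ge k+2$ the problem was solved by Horsley [10].

**Method.** Horsley and Hoyte [11] decompose a complete graph with a hole by first finding short cycles and then merging them through switches between twin vertices. The technique goes back to [4, 5, 10]. In $G$, any two vertices of the same part are twins, and we treat $T$ as the hole.

The difficulty with a switch is that one cannot prescribe where it ends. For Theorem 1 we arrange that parity rules out the bad ending. This gives a far-reaching extension of the edge-colouring construction in [11] for 5-cycles through three hole vertices. For Theorem 2 we prove a tripartite merging lemma in which every ending is acceptable.

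## 2. A construction of 5-cycles

### 2.1 Routing through twins

**Lemma 3.** *Let $\Gamma$ be an $n$-regular bipartite multigraph on a set $W$, and let $Z$ be a set of $n$ further vertices. Then $K_{W,Z}$ decomposes into paths $uzv$ with $z\in Z$, one for each edge $uv$ of $\Gamma$.*

This is Kőnig's edge-colouring theorem, and its classical proof is a twin switch.

*Proof.* Route the edges of $\Gamma$ through $Z$ one at a time. If $uv$ is not yet routed, there are $\alpha,\beta\in Z$ with $u\alpha$ and $v\beta$ unused. If $v\alpha$ is used, take the maximal path of $\Gamma$ from $v$ whose edges are routed alternately through $\alpha$ and $\beta$, and interchange $\alpha$ and $\beta$ along it. This path enters the side of $u$ only by edges routed through $\alpha$, so it misses $u$. Now $uv$ can be routed through $\alpha$. By regularity, every edge of $K_{W,Z}$ is eventually used. ∎

### 2.2 Labels and pieces

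Assume that $r,s,t$ have the same parity and $r<t$. Write
$$r=2a+\varepsilon,\qquad s=2b+\varepsilon,\qquad t=2c+\varepsilon,\qquad \varepsilon\in\{0,1\}.$$
Put $W=R\cup S$, and give each $v\in W$ a two-digit binary label $v_1v_2$ as follows.

- Form $a$ disjoint pairs $\{x,x'\}$ in $R$. Label $x$ by $00$ and $x'$ by $11$.
- Form $b$ disjoint pairs $\{y,y'\}$ in $S$. Label $y$ by $01$ and $y'$ by $10$.
- If $\varepsilon=1$, label the remaining vertices $x_0\in R$ by $00$ and $y_0\in S$ by $11$.

The labels $00$ and $11$ each occur $a+\varepsilon$ times. The labels $01$ and $10$ each occur $b$ times, and only in $S$.

For $i\in\{1,2\}$, an *$i$-link* is a pair of vertices of $W$ whose labels differ in digit $i$. Each link we choose will be routed through a vertex of $T$. We use three kinds of *pieces*, each consisting of a path in $K_{R,S}$ and links that close it up.

- An *arc* $u\to v$ is an edge $uv$ with a 1-link $uw$ and a 2-link $wv$. Its *middle* $w$ is chosen later. It may be any vertex with label $(1-u_1)(1-v_2)$, and we say that the arc *requests* this label.
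- A *bracket* $[u,v;w]_i$ is an edge $uv$ with the $i$-links $uw$ and $wv$. Its middle $w$ is fixed.
- A *long piece* $(u,w,w',v)_i$ is a path with three edges, together with the $i$-link $uv$.

For a collection of pieces, let $d_i(v)$ count the $i$-links at $v$, ignoring future appearances of $v$ as the middle of an arc. Thus:

- an arc $u\to v$ adds 1 to $d_1(u)$ and 1 to $d_2(v)$;
- a bracket or long piece with subscript $i$ adds 1 to $d_i(u)$ and 1 to $d_i(v)$;
- a bracket also adds 2 to $d_i(w)$.

The *load* on a label is the sum of $d_2(v)$ over the vertices with that label, plus the number of arcs requesting it. A collection has *load $(\Phi,\Psi)$* if the labels $00,11$ both have load $\Phi$ and the labels $01,10$ both have load $\Psi$.

### 2.3 Gadgets

A *square* is the 4-cycle formed by the edges between two pairs in different parts. The graph $K_{R,S}$ consists of $ab$ squares and, if $\varepsilon=1$, the *double star* of edges meeting $x_0$ or $y_0$.

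In the table, $\{\bar x,\bar x'\}$ and $\{\bar y,\bar y'\}$ denote second pairs in $R$ and $S$. An $A$-gadget covers one square. A $B$-gadget covers two squares sharing a pair. An $F$-gadget covers the double-star edges at the pairs involved, and $F_1,F_2$ also cover $x_0y_0$. The third column lists each vertex $v$ exactly $d_2(v)$ times.

| | pieces | $d_2$ | requests | load |
|---|---|---|---|---|
| $A_1$ | $x\to y\to x'\to y'\to x$ | $x,x',y,y'$ | 10, 10, 01, 01 | (1,3) |
| $A_2$ | $[x,y;x']_1$, $[y,x';y']_2$, $y'\to x$, $y'\to x'$ | $x,x',x',y,y',y'$ | 01, 00 | (2,2) |
| $A_3$ | $x\to y'\to x'\to y\to x$ | $x,x',y,y'$ | 11, 00, 00, 11 | (3,1) |
| $B_1$ | $(y,x,y',x')_1$, $(y,x',\bar y',x)_2$, $x\to\bar y\to x'$ | $x,x',y,\bar y$ | 10, 10 | (1,2) |
| $B_2$ | $(y,x,y',x')_1$, $(y,x',\bar y,x)_2$, $x\to\bar y'\to x'$ | $x,x',y,\bar y'$ | 11, 00 | (2,1) |
| $B_3$ | $(x,y,x',y')_1$, $(x,y',\bar x,y)_2$, $y\to\bar x'\to y'$ | $x,\bar x',y,y'$ | 10, 01 | (1,2) |
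| $B_4$ | $(x,y,x',y')_1$, $(x,y',\bar x',y)_2$, $y\to\bar x\to y'$ | $x,\bar x,y,y'$ | 11, 11 | (2,1) |
| $F_1$ | $[x_0,y;y_0]_1$, $y'\to x_0\to y_0$ | $x_0,y_0$ | 01, 10 | (1,1) |
| $F_2$ | $(y',x_0,y_0,x)_1$, $[y_0,x';y]_1$, $x_0\to y$ | $y$ | 10 | (0,1) |
| $F_3$ | $[y_0,x';y]_1$, $x\to y_0$, $y'\to x_0\to y$ | $x_0,y_0,y$ | 10, 01, 10 | (1,2) |
| $F_4$ | $[x_0,y;\bar y']_1$, $y'\to x_0$, $\bar y\to x_0\to\bar y'$ | $x_0,x_0,\bar y'$ | 01, 11, 11 | (2,1) |

Inspection also gives the following balance properties.

- In an $A$- or $B$-gadget, $d_1=d_2$ at every vertex.
- In an $F$-gadget, $d_1-d_2=1$ at each vertex of the pairs involved.
- At $x_0$ and $y_0$, the difference $d_1-d_2$ is 1 in $F_1,F_2$ and 0 in $F_3,F_4$.

### 2.4 Plans

Put $\eta=1$ if $\varepsilon=1$ and $b-a$ is even, and $\eta=0$ otherwise. Then
$$rs-E=-t(r+s)\equiv2\eta\pmod 4. \tag{1}$$
Assume that $a\ge1$ if $\eta=1$. When $\varepsilon=1$, cover the double star as follows, using each pair once.

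- If $b-a$ is odd, use one $F_1$, $a$ copies of $F_3$ and $(b-a-1)/2$ copies of $F_4$. The load is $(b,\ (3a+b+1)/2)$.
- If $b-a$ is even, use one $F_2$, $a-1$ copies of $F_3$ and $(b-a)/2$ copies of $F_4$. The load is $(b-1,\ (3a+b-2)/2)$.

Call this load $(\Phi_0,\Psi_0)$, and take it to be $(0,0)$ when $\varepsilon=0$. In all cases
$$\Phi_0=\varepsilon b-\eta,\qquad \Psi_0\le\varepsilon(2b-1). \tag{2}$$

A *plan* consists of these $F$-gadgets, some number $q$ of edge-disjoint $B$-gadgets, some number $f$ of other squares left uncovered, and an $A$-gadget on each remaining square. We require that $A_2$ is used at most once, and only if $s<t$. The number of pieces in a plan is
$$N=rs-2\eta-4q-4f. \tag{3}$$

**Lemma 4.** *Given a plan with load $(\Phi,\Psi)$, put $\sigma=c(a+\varepsilon)-\Phi$ and $\tau=cb-\Psi$. Then*
$$E=5N+4(f+\sigma+\tau). \tag{4}$$
*If $\sigma,\tau\ge0$, then $G$ decomposes into one 5-cycle for each piece, the $f$ uncovered squares, and $\sigma+\tau$ further 4-cycles. Each further 4-cycle has two vertices in $T$, and at least $\tau$ of them avoid $R$.*

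*Proof.* By the balance properties, $d_1(v)=d_2(v)+\varepsilon$ for all $v\in W$. We first show that $d_1(v)+d_2(v)\le t$. This sum is at most the degree of $v$ in $K_{R,S}$ plus twice the number of brackets with middle $v$.

A vertex of $R$ has degree $s$. It is the middle of a bracket only in $A_2$, and then $s+2\le t$.

A vertex of $S$ has degree $r\le t-2$. It is the middle of at most one bracket in the $F$-gadgets and at most one in $A_2$. The middle in $A_2$ is primed, so both can happen only when $F_4$ and $A_2$ are both used. Then $r<s<t$, so $r+4\le t$.

Hence $d_2(v)\le c$ for all $v$. Give $v$ exactly $c-d_2(v)$ *slots*. For each of the labels $00,11$, the number of slots minus the number of requests is $\sigma$. For each of $01,10$ it is $\tau$.

Suppose there are $n_1$ arcs, $n_2$ brackets and $n_3$ long pieces. Then $rs=n_1+n_2+3n_3+4f$, and
$$t(r+s)=\sum_{v\in W}\bigl(d_1(v)+d_2(v)\bigr)+2\sum_{v\in W}\bigl(c-d_2(v)\bigr)=(2n_1+4n_2+2n_3)+2(n_1+2\sigma+2\tau).$$
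Adding these gives (4).

Now let $\sigma,\tau\ge0$. Assign to each arc its own slot with the requested label, and take the owner of that slot as its middle. Match the unused slots labelled $00$ with those labelled $11$, and those labelled $01$ with those labelled $10$. For each matched pair of slots, with owners $u,v$, add $uv$ once as a 1-link and once as a 2-link.

Each slot has supplied one 1-link and one 2-link at its owner. So the 1-links form a $(c+\varepsilon)$-regular multigraph and the 2-links form a $c$-regular multigraph. Both are bipartite, by the definition of a link. Split $T$ into sets of sizes $c+\varepsilon$ and $c$, and apply Lemma 3 to each multigraph.

Every piece becomes a closed trail of length 5, and every matched pair of slots becomes a closed trail of length 4. Together with the uncovered squares, these trails partition the edges of $G$. In a simple graph, a closed trail of length 4 or 5 is a cycle. ∎

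## 3. Proof of Theorem 1

Assume $(C_5)$.

**Two special cases.** If $r=t$, then $r=5n$ for some $n$. A Latin square decomposes $K_{n,n,n}$ into triangles, so $G$ decomposes into copies of $K_{5,5,5}$. Realise $K_{5,5,5}$ on $\mathbb Z_{15}$, with the residue classes modulo 3 as parts. The translates of the cycle $(0,1,5,10,2)$ decompose it.

So let $r<t$. If $r=1$, then $(C_5)$ forces $(r,s,t)=(1,3,3)$, and the plan consisting of one $F_1$ has $\sigma=\tau=0$. No triple $(3,3,t)$ satisfies $(C_5)$. We may therefore assume that $r\ge3$ and $s\ge5$ when $\varepsilon=1$.

**The number of $B$-gadgets.** We have $E/5\le rs$ and $E/5\equiv E\pmod4$. By (1), there is an integer $q\ge0$ with $rs-E/5=4q+2\eta$, that is,
$$20q+10\eta=4rs-t(r+s). \tag{5}$$

We claim that $2q\le ab$. If $\varepsilon=0$, the right side of (5) is at most $2rs=8ab$. If $\varepsilon=1$, it is at most $s(3r-s)$ when $r<s$, and at most $2r(r-2)$ when $r=s$. Either way it is at most $s(2r-2)=4as$, and $4as\le10ab$ because $s\ge5$. This proves the claim.

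List the $a\times b$ array of squares row by row, reversing direction in alternate rows. Consecutive squares share a pair, so there is room for $q$ edge-disjoint $B$-gadgets. Each of them may be given load $(1,2)$ or $(2,1)$.

Consider the plans with $B$-gadgets in these $q$ positions and $f=0$. By (3) they have $N=E/5$, so $\sigma+\tau=0$ by (4). By Lemma 4, it suffices to find one with $\sigma=0$.

**A plan with $\sigma\ge0$.** Use only $A_1$ and $B$-gadgets of load $(1,2)$ on the squares. By (2),
$$\Phi=ab-q+\varepsilon b-\eta\le b(a+\varepsilon)\le c(a+\varepsilon). \tag{6}$$

**A plan with $\sigma\le0$.** Use only $A_3$ and $B$-gadgets of load $(2,1)$. Then $\Psi=ab-q+\Psi_0$, and we need $\Psi\le cb$. By (2) this holds if $\varepsilon=0$ or $c\ge a+2$. Otherwise $\varepsilon=1$ and $t=r+2$, and it suffices to show that $q\ge b-1$.

- If $s=r$, then (5) gives $20q+10=2r(r-2)\ge10(r-2)$, so $q\ge(r-3)/2=b-1$.
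- If $s=r+2$, then (5) gives $20q=4as\ge20a$, so $q\ge a=b-1$.

**A plan with $\sigma=0$.** Start from the first plan. Replacing an $A_1$ by $A_3$ lowers $\sigma$ by 2. Changing the load of a $B$-gadget to $(2,1)$ lowers $\sigma$ by 1, and so does replacing an $A_1$ by $A_2$. Hence, if $q\ge1$ or $s<t$, every integer between the two extreme values of $\sigma$ is attained by a plan. In particular 0 is attained.

Finally, let $q=0$ and $s=t$. Then (5) reads $10\eta=s(3r-s)$. If $\eta=1$, then $s=5$ and $3r=7$, which is impossible. So $\eta=0$, equality holds throughout (6), and the first plan has $\sigma=0$. ∎

*Example.* For $K_{9,19,23}$, which was settled by computer in [14], take one $F_1$, four $F_3$, two $F_4$, two $B_1$, twenty-six $A_1$ and six $A_3$. The load is $(55,99)=(c(a+1),cb)$, as required.

## 4. Switching and merging

The *profile* of a cycle records how many vertices it has in each of $R,S,T$. Given distinct vertices $\alpha,\beta$ in the same part, to *move* an edge $\alpha v$ is to replace it by $\beta v$, and vice versa.

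The next lemma is the switch used in [11], stated so as to allow 2-regular graphs as well as cycles.

**Lemma 5.** *Let $G$ be decomposed into a graph $L$ and some 2-regular graphs, and let $\alpha\ne\beta$ lie in the same part. The edges of $L$ at $\alpha$ or $\beta$ can be paired so that, whichever pair is moved, the remaining edges of $G$ can again be decomposed into corresponding 2-regular graphs. The cycles of each such graph keep their profiles, except that two of them may merge into one.*

*Proof.* In each 2-regular graph $J$, pair the edges at $\alpha$ or $\beta$ as follows.

- If $J$ contains just one of $\alpha,\beta$, pair the two edges there.
- If $\alpha,\beta$ lie on the same cycle of $J$, pair the two end edges of each of its two $\alpha$–$\beta$ paths.
- If they lie on different cycles, form two pairs, each with one edge at $\alpha$ and one at $\beta$.

Moving any set of these pairs changes $J$ only in the permitted way.

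Form an auxiliary multigraph whose nodes are the edges of $G$ at $\alpha$ or $\beta$. Join paired edges, and join $\alpha v$ to $\beta v$ for every neighbour $v$. Nodes from $L$ have degree 1 and all other nodes have degree 2. So the path components pair up the nodes from $L$.

Move all the edges on one such path. Since $\alpha v$ is moved exactly when $\beta v$ is, the result is again a decomposition of $G$. ∎

We call this operation an *$(\alpha,\beta)$-switch*. We may choose one of the two edges of $L$ that move, the *origin*, but not the other, the *terminus*.

As in [10, 11], merging two cycles needs a third as a catalyst. Let $D=(d,e,d',e')$ be a 4-cycle with $d,d'$ in the same part $X$. A cycle $H$ of length $h\ge4$ *fits* $D$ if its vertices can be listed cyclically as $v_i$ $(i\in\mathbb Z_h)$ so that
$$v_{-2},v_0,v_2\in X\quad\text{and}\quad v_3\text{ is in the same part as }e'.$$

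Call an odd cycle *thin* if it has exactly one vertex in $R$. We use two kinds of catalyst.

1. A 4-cycle with the same profile as $D$ fits $D$.
2. If $X\in\{S,T\}$, every thin cycle of length at least 7 fits $D$.

For the second, delete the vertex in $R$. This leaves a path alternating between $S$ and $T$, with one end in each. Let $v_{-2}$ be its end in $X$, and number onwards along the path. Then $v_{-3}$ and $v_3$ lie one in each of the two parts other than $X$. Reverse the numbering if necessary.

**Lemma 6.** *In the setting of Lemma 5, let $L$ be the vertex-disjoint union of an odd $m$-cycle $C$, a 4-cycle $D$ as above, and an $h$-cycle $H$ that fits $D$. Then a sequence of switches turns $L$ into the edge-disjoint union of an $(m+4)$-cycle $C'$ and an $h$-cycle $H'$.*

*If $h=4$, then $H'$ has two vertices in $X$. If moreover $D$ and $H$ avoid $R$, then $H'$ avoids $R$, and $C'$ has as many vertices in $R$ as $C$.*

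*Proof.* An odd cycle has an edge between each two parts. Choose an edge $pp'$ of $C$ with $p\in X$ and $p'$ in the part of $e$.

*Step 1.* Perform a $(d,p)$-switch with origin in $D$. If the terminus is in $C$, then $C$ and $D$ merge, and we are done with $H'=H$. Otherwise $D$ becomes $(p,e,d',e')$.

*Step 2.* We either finish or reach the following position.

> $(*)$ $L$ is the edge-disjoint union of a 4-cycle $D$ and two paths $P,Q$ from a vertex $o$ to a vertex $w$, of lengths $h-2$ and $m+2$. The cycle $D$ meets $P\cup Q$ only in $o$. The vertex $o'$ opposite $o$ on $D$ is in the same part as $w$.

Perform a $(p,v_0)$-switch with origin in $C$. There are three cases.

(a) *The terminus is in $D$.* Then $C$ and $D$ merge, and we are done with $H'=H$.

(b) *The terminus is in $H$.* Then $C$ and $H$ become internally disjoint $p$–$v_0$ paths of lengths $m$ and $h$. Let $w$ be the vertex two steps from $v_0$ along the second path. Then $w\in\{v_2,v_{-2}\}\subseteq X$, and $(*)$ holds with $o=p$ and $o'=d'$.

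(c) *The terminus is in $C$.* Then $v_0$ replaces $p$ on $C$, and $D$ is disjoint from $C\cup H$. Perform an $(e,p')$-switch with origin in $D$. Either $C$ and $D$ merge and we are done, or $D$ becomes $(p,p',d',e')$.

In the latter event, let $P$ be the path $p',v_0,v_{-1},\dots,v_3$. Let $Q$ run from $p'$ the long way round $C$ to $v_0$, and then through $v_1,v_2,v_3$. Then $(*)$ holds with $o=p'$, $o'=e'$ and $w=v_3$.

*Step 3.* In position $(*)$, perform the $(w,o')$-switch whose origin is the last edge of $P$. If the terminus is the last edge of $Q$, both paths now end at $o'$. Otherwise $P$ now ends at $o'$, and one of the two $o$–$o'$ halves of $D$ now ends at $w$. In both cases the two halves of $D$ close $P$ and $Q$ into cycles $H'$ and $C'$ of lengths $h$ and $m+4$.

Now let $h=4$. In each case above, $H'$ has two vertices in $X$ and meets only parts met by the original $D\cup H$. Switches preserve the sum of the degrees in $L$ of the vertices of $R$. The last assertions follow. ∎

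## 5. Proof of Theorem 2

Let $k\ge7$ be odd, let $r\ge16k^2$, and assume $(C_k)$. By Cavenagh's theorem [6], stated in Section 1, we may assume $r<t$. Keep the notation $a,b,c,\varepsilon,\eta$, and put
$$N=E/k,\qquad \delta=(s+t)/2,\qquad M=k\delta.$$
Since $st\ge r\delta$, we have $E\ge3r\delta$, and so $N\ge48M$. Let $k_0\in\{3,5\}$ satisfy $k_0\equiv k\pmod4$. Call a 4-cycle *good* if it has two vertices in $S$ or two in $T$.

### 5.1 The base decomposition

**Lemma 7.** *$G$ decomposes into $N$ cycles of length $k_0$ and some good 4-cycles, so that at least $N/2-\delta$ of the odd cycles are thin and at least $st/12-2\delta$ of the 4-cycles avoid $R$.*

*Proof for $k_0=5$.* Here $k\ge9$ and $N\equiv E\pmod4$. By (1) and $N\le rs$, the number $f=(rs-N-2\eta)/4$ is a nonnegative integer. Put $n=ab-f$. Then $4n=N-\varepsilon(r+s-1)+2\eta$, so
$$0\le N-2\delta\le4n\le N\le E/9,\qquad n\le ab\le ca.$$

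Let $j=\lfloor\frac12\min(n,\ ca-n)\rfloor$. Take the plan with $q=0$, with $f$ uncovered squares, $j$ copies of $A_3$ and $n-j$ copies of $A_1$. It has $N$ pieces. By (2), $\Phi=\Phi_0+n+2j\le c(a+\varepsilon)$, so $\sigma\ge0$. Also
$$\tau=cb-\Psi_0-3n+2j\ge\min\{cb-2n,\ c(a+b)-4n\}-2b.$$

From $E\le3st$ and $E\le\frac32t(r+s)$ we get $2n\le st/6$ and $4n\le t(r+s)/6$. Moreover
$$cb\ge st/4-\delta,\qquad c(a+b)\ge t(r+s)/4-\delta,\qquad 2b\le\delta.$$
Hence $\tau\ge st/12-2\delta\ge0$, and Lemma 4 applies. The arcs of $A_1$ have their middles in $S$, so they give $4(n-j)\ge2n\ge N/2-\delta$ thin cycles.

*Proof for $k_0=3$.* Here $3N\equiv E\pmod4$, and every triangle is thin. Let $X_1,\dots,X_a$ and $Y_1,\dots,Y_b$ be the pairs in $R$ and $S$. Form pairs $Z_1,\dots,Z_c$ in $T$, leaving a vertex $z_0$ if $\varepsilon=1$. Three pairs from different parts span a $K_{2,2,2}$, which decomposes either into four triangles or into three squares.

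Suppose $\varepsilon=0$. Then $4\mid N$ and $N\le4ab$. The triples $(X_i,Y_j,Z_{i+j})$, with the last index modulo $c$, span $ab$ edge-disjoint copies of $K_{2,2,2}$. Split $N/4$ of them into triangles, and split all remaining edges into squares.

Suppose $\varepsilon=1$. We use a special case of the existence theorem for Latin squares with disjoint subsquares of at most two orders [9, 12]:

> For $u\ge0$ and $v\ge5$, there is a Latin square of order $2u+v$ with $u$ subsquares of order 2 and $v$ subsquares of order 1, no two sharing a row, column or symbol.

Take $u=\lfloor(b-a)/2\rfloor$ and $v=b-2u\in\{a,a+1\}$. Label the square $\Lambda$ so that $\Lambda(i,i)=i$ for $i\le v$, and so that the other indices form $u$ couples, each indexing the rows, columns and symbols of a subsquare. Take the triangle $x_0y_0z_0$ and the following edge-disjoint subgraphs.

- For each $i\le a$, take the $K_{3,3,3}$ on $\{x_0,y_0,z_0\}\cup X_i\cup Y_i\cup Z_i$, minus $x_0y_0z_0$. It splits into eight triangles.
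- For each couple $\{j,j'\}$, write $Y_j\cup Y_{j'}=\{y_1,\dots,y_4\}$ and $Z_j\cup Z_{j'}=\{z_1,\dots,z_4\}$. Take the triangles $x_0y_iz_i$ for $1\le i\le4$ and the 4-cycles $(y_i,z_{i+1},y_{i-1},z_{i+3})$ for $i\in\mathbb Z_5$. These cover a $K_{1,5,5}$ minus $x_0y_0z_0$.
- Each pair not yet used lies in $S$ or $T$. Take the good 4-cycle that it forms with its two neighbours in $\{x_0,y_0,z_0\}$. There are at most $c+1$ such cycles.
- For $i\le a$ and $j\le b$ with $j\ne i$, take the $K_{2,2,2}$ on $X_i\cup Y_j\cup Z_{\Lambda(i,j)}$. The subsquares of $\Lambda$ ensure that these avoid all the edges used above.

The remaining edges split into squares. We can therefore obtain $1+8a+4u+4n$ triangles, with all other edges in good 4-cycles, for any $0\le n\le a(b-1)$. Counting edges shows that these numbers are congruent to $N$ modulo 4. The smallest is at most $4s\le N$, and the largest is $rs$ or $rs-2$. Since $N\le rs$, one of them equals $N$.

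For either parity, all but at most $N+2(c+1)\le3st/7+2\delta$ edges between $S$ and $T$ lie in 4-cycles avoiding $R$. So there are at least $st/7-\delta/2$ such cycles. ∎

### 5.2 Merging

Start with the decomposition from Lemma 7. Every degree in $G$ is at most $2\delta$. So, in any decomposition into 2-regular graphs, a vertex lies in at most $\delta$ members, and a set of at most $k$ vertices meets at most $M$ members.

There will always be $N$ odd cycles $C$, each of length at most $k$. Since $E=kN$,
$$\text{the number of 4-cycles is }\ \sum_C\frac{k-|C|}{4}. \tag{7}$$
We always apply Lemma 6 with $X\in\{S,T\}$, so all 4-cycles remain good.

**Phase 1: making catalysts.** Choose $5M$ thin cycles, which is possible because $N/2-\delta\ge5M$. Lengthen each of them to $k$ by Lemma 6, using 4-cycles $D,H$ that avoid $R$. The chosen cycles stay thin, and each step lowers the number of 4-cycles avoiding $R$ by one.

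That number is initially at least
$$st/12-2\delta\ge\left(\tfrac43k^2-2\right)\delta\ge\tfrac54kM,$$
and there are at most $\frac54(k-3)M$ steps. So more than $3M$ such 4-cycles are always available. We can therefore choose $D$ disjoint from $C$, and then $H$ disjoint from $C\cup D$.

Call the resulting $5M$ thin $k$-cycles *reserved*. By Lemma 5, they remain thin $k$-cycles as long as they are not part of $L$.

**Phase 2: absorbing most 4-cycles.** By (7), at least $N-5M>4M$ 4-cycles remain. While more than $4M$ remain, let $C$ be a shortest odd cycle.

More than $3M\ge21\delta$ of the 4-cycles are disjoint from $C$. Good 4-cycles have only five possible profiles, so more than $4\delta$ of these share a profile. A 4-cycle meets at most $4\delta$ members, itself included, so two of them, $D$ and $H$, are disjoint. Apply Lemma 6 to $C,D,H$.

This phase ends with exactly $4M$ 4-cycles. We always lengthened a shortest odd cycle, so the lengths of the $N-5M$ unreserved odd cycles differ by at most 4. By (7), exactly $4M$ of them have length $k-4$ and the others have length $k$.

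**Phase 3: absorbing the rest.** Form a bipartite graph on the $4M$ cycles of length $k-4$ and the $4M$ 4-cycles, joining two cycles when they are vertex-disjoint. Its minimum degree is at least $3M$, so it has a perfect matching by Hall's theorem.

Regard each matched pair as a single 2-regular member on $k$ vertices. By Lemma 5, a switch made for another $L$ either turns such a member into a $k$-cycle or leaves it a disjoint union of a $(k-4)$-cycle and a good 4-cycle.

While some member $C\cup D$ is disconnected, choose a reserved cycle $H$ that is disjoint from it and has not yet been used as a catalyst. One exists, because fewer than $4M$ have been used and at most $M$ meet $C\cup D$. Since $H$ is thin and $k\ge7$, it fits $D$. Lemma 6 replaces $C\cup D\cup H$ by two $k$-cycles.

The number of disconnected members falls at each step. When it reaches zero, $G$ is decomposed into $k$-cycles. ∎
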